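\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cc}{\hat c}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}

\title[Sharp modelling errors for 3D-1D solute transport]{Sharp modelling error estimates for time-dependent 3D-1D models of solute transport}
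\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the modelling error in the time-dependent 3D-1D model of convection, diffusion and exchange in and around a curved, pulsating vessel of radius $\eps$. For a fixed positive wall permeability and regular data, the space-time $L^2$ error is $O(\eps^2)$ in the vessel and $O(\eps^2|\ln\eps|^{1/2})$ in the surroundings, and the energy error is $O(\eps)$. For axial flow and isotropic surroundings, the error in the vessel is $O(\eps^{5/2})$. Examples show that all four rates are attained. The previous $L^2$ bounds were of order $(\eps|\ln\eps|)^{1/2}$ and, in the vessel, required a small transverse velocity. The first three estimates are uniform over all constant permeabilities, and we extend the two general $L^2$ estimates to a 3D-1D-1D model of vascular and perivascular transport.
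\end{abstract}

\maketitle

\section{Introduction}

Oxygen, drugs and metabolic waste travel along blood vessels and perivascular spaces, and they pass through the vessel walls into and out of the tissue. The vessels are usually too thin to be resolved in a computation. They are therefore replaced by their centerlines, which leads to coupled 3D-1D models. The same reduction is used for plant roots and for wells. This paper concerns the size of the error that the reduction causes.

Let $\Omega_v(t)$ be a cylindrical or annular vessel of radius about $\eps$, and let $\Omega_s(t)$ be its surroundings in a fixed domain $\Omega\subset\R^3$. In the full model, the concentrations satisfy
\[
\partial_t c_i-\nabla\cdot(D_i\nabla c_i-\bm u_ic_i)=f_i\quad\text{in }\Omega_i(t),\qquad i\in\{v,s\},
\]
and the flux through the moving wall is $\xi(c_v-c_s)$. In the reduced model, $c_v$ is replaced by a function $\cc$ on the centerline, which solves
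\[
\partial_t(A\cc)-\partial_s\big(A(D_v\partial_s\cc-\hat u\cc)\big)+\xi P(\cc-\bar c)=A\avg{f_v}.
\]
Here $A$ and $P$ are the area and outer perimeter of a cross-section. The function $c$, which replaces $c_s$, is defined on all of $\Omega$, and $\bar c$ is its average over the perimeter.

Stationary models of this type were analyzed by D'Angelo and Quarteroni~\cite{DQ}. Their modelling error was estimated by K\"oppl, Vidotto, Wohlmuth and Zunino~\cite{KVWZ} in two dimensions, and by Laurino and Zunino~\cite{LZ} in three. Masri, Zeinhofer, Kuchta and Rognes~\cite{MZKR} derived the time-dependent model above. They proved~\cite[Propositions 7.1 and 7.2]{MZKR} that
\begin{equation}\label{eq:old}
\|c_v-\cc\|_{L^2(0,T;L^2(\Omega_v))}\lesssim(\eps|\ln\eps|)^{1/2}+\omega+\eps_s,\qquad
\|c_s-c\|_{L^2(0,T;L^2(\Omega_s))}\lesssim(\eps|\ln\eps|)^{1/2},
\end{equation}
where $\omega$ is the size of the transverse velocity in the vessel and $\eps_s$ is the slope of the wall. Their first numerical example, however, shows rates close to $2$ in the surroundings. To our knowledge, \eqref{eq:old} has not been improved since. The discretization error for this model was recently analyzed in~\cite{TGRV}. Reduction errors have also been studied for Dirichlet-type coupling~\cite{HZ}, for convection-dominated transport in a thin cylinder without surroundings~\cite{MR}, and for stationary Darcy--Stokes perfusion~\cite{OS}.

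We summarize our results for regular data of order one, a permeability $\xi$ between two positive constants, and $\eps_s\lesssim\eps$. The precise statements are more general.
\begin{itemize}
\item In the vessel, the $L^2$ error is $O(\eps^2)$ for every bounded velocity field. The transverse velocity need not be small (Proposition~\ref{prop:vessel}).
\item In the surroundings, the $L^2$ error is $O(\eps^2|\ln\eps|^{1/2})$ and the energy error is $O(\eps)$. If the initial state is only in $H^1$, as in~\cite{MZKR}, the $L^2$ error is $O(\eps^2|\ln\eps|)$. The part of the error caused by the vessel data is smaller by a further factor $\eps^{1/2}$ (Proposition~\ref{prop:tissue}).
\item For isotropic surroundings and a mild condition on the axial velocity, the error in the vessel is $O(\omega\eps^2+\eps^{5/2})$ (Proposition~\ref{prop:axial}).
\item The first two $L^2$ rates also hold for the 3D-1D-1D model of~\cite{MZKR}, whose error analysis was left open there (Section~\ref{sec:layers}).
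\item Each of the rates $\eps$, $\eps^2$, $\eps^2|\ln\eps|^{1/2}$, $\eps^2|\ln\eps|$ and $\eps^{5/2}$ is attained (Section~\ref{sec:examples}).
\end{itemize}

As in~\cite{MZKR}, we use duality and compare with the solution in the absence of the vessel. That energy estimates and duality bound the effect of an inclusion by its volume is familiar from elliptic problems~\cite{CV,BCGF,NV}. The difficulty here is the time derivative, for which no bound of the right size near the vessel is available. We place half a derivative on each of the primal and dual solutions. The primal half is obtained from a time translation estimate in the spirit of Alt and Luckhaus~\cite{AL}, with a truncated test function that makes the estimate independent of the permeability. Sections~\ref{sec:notation} and~\ref{sec:models} describe the setting, and Section~\ref{sec:ineq} collects the inequalities used in the error analysis of Section~\ref{sec:error}.

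\section{Notation and preliminaries}\label{sec:notation}

\subsection{Norms and constants}
For a possibly moving curve, surface or domain $O=O(t)$, we write $(\cdot,\cdot)_O$ for the $L^2(O)$ inner product at a fixed time. For space-time norms we use the abbreviations
\begin{gather*}
\|\phi\|_O=\|\phi\|_{L^2(0,T;L^2(O(t)))},\qquad \|\phi\|_{1,O}=\|\phi\|_{L^2(0,T;H^1(O(t)))},\\
\|\phi\|_{E(O)}=\|\phi\|_{L^\infty(0,T;L^2(O(t)))}+\|\phi\|_{1,O}.
\end{gather*}
Norms at a fixed time are written in full. We fix a constant $K\ge3$, which bounds the geometry and the coefficients below. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $K$, $T$, $\Omega$ and the centerline. The radius $\eps$ is small in terms of these quantities, and
\[
\ell=|\ln\eps|.
\]

\subsection{The vessel and its motion}
Let $\Omega\subset\R^3$ be a bounded convex domain. The centerline $\Lambda$, identified with $(0,L)$, is given by an injective $C^3$ curve $\bm\lambda:[0,L]\to\Omega$ with unit tangent $\bm\tau=\bm\lambda'$. We extend it slightly beyond its ends and choose an orthonormal normal frame with $\bm e_i'=-k_i\bm\tau$, where $k_i\in C^1$. For a fixed small $r_0$,
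\[
(s,y)\mapsto\bm\lambda(s)+y_1\bm e_1(s)+y_2\bm e_2(s),\qquad -r_0<s<L+r_0,\quad |y|<r_0,
\]
defines coordinates on a tube $\cU\Subset\Omega$. We write $y=r(\cos\theta,\sin\theta)$. With $J=1-k_1y_1-k_2y_2$, we have $\mathrm dx=J\dd y\dd s$ and $\nabla=J^{-1}\bm\tau\,\partial_s+\nabla_y$. Set
\[
\Omega_v(t)=\{s\in\Lambda,\ R_1<r<R_2\},\quad B(t)=\{s\in\Lambda,\ r<R_2\},\quad\Gamma(t)=\{s\in\Lambda,\ r=R_2\},
\]
and $\Omega_s(t)=\Omega\setminus\overline{B(t)}$. If $R_1\equiv0$, we take $\Omega_v=B$.

\begin{assumption}[Radii]\label{ass:geo}
The radii $R_i(s,t)$ are of class $C^2$, and $\eps/K\le R_2\le\eps$. Either $R_1\equiv0$ or $\eps/K\le R_1\le R_2-\eps/K$. Moreover,
\[
|\partial_tR_i|\le K\eps,\qquad \eps_s:=\|\partial_sR_1\|_{L^\infty}+\|\partial_sR_2\|_{L^\infty}\le K.
\]
\end{assumption}

Let $\Theta(s,t)$ be the cross-section of $\Omega_v(t)$, and put $A=|\Theta|$ and $P=2\pi R_2$. We denote by $\avg\phi$ the mean of $\phi$ over $\Theta$, and by $\bar\phi$ its mean over the circle $r=R_2$. Since $\avg J=1$, the weighted mean
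\[
\phi^\circ=\avg{J\phi}
\]
is the $L^2(\Omega_v)$ projection of $\phi$ onto the functions of $s$. Such functions are regarded as functions on $\Omega_v$ or $\Gamma$ when needed. The surface measure on $\Gamma$ is $J_\Gamma R_2\dd\theta\dd s$, where $J_\Gamma=(J^2+|\partial_sR_2|^2)^{1/2}\simeq1$ and $|J_\Gamma-1|\lesssim\eps+\eps_s$. We also use the time-independent sets
\[
Q=\{-2\eps<s<L+2\eps,\ r<3\eps\},\qquad \mathcal C=\{s\in\Lambda,\ 2\eps<r<3\eps\}.
\]

The reference configuration has $R_2=\eps$, and $R_1=0$ or $R_1=\eps/2$. It is mapped to the configuration at time $t$ by a radial map $\Phi_t:\Omega\to\Omega$, constructed as follows. The admissible values of $(R_1,R_2)/\eps$ form an interval or a triangle. For each vertex, fix an increasing diffeomorphism of $[0,\infty)$ that is the identity near $0$ and on $[2,\infty)$ and takes the scaled reference radii to that vertex. For $s\in\Lambda$, apply the corresponding barycentric combination to $r/\eps$. Over a length $\eps$ beyond each end, interpolate linearly to the identity.

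The maps $\Phi_t$ are uniformly bi-Lipschitz, preserve $s$ and $\theta$, and equal the identity outside $Q$. Their Jacobian $\rho$ is Lipschitz, and with the domain velocity $\bm w=\partial_t\Phi_t\circ\Phi_t^{-1}$ we have
\begin{equation}\label{eq:flow}
\rho\simeq1,\qquad|\partial_t\rho|+|\nabla\cdot\bm w|\lesssim1,\qquad|\bm w|\lesssim\eps.
\end{equation}
A tilde denotes the pullback $\tilde\phi(t)=\phi(t)\circ\Phi_t$.

\subsection{Material parameters and data}
The reduced model uses extensions of $D_s$, $\bm u_s$, $f_s$ and $c_s^0$ to $\Omega$. We denote the extensions by the same symbols. All coefficients and data may depend on $\eps$.

\begin{assumption}[Material parameters]\label{ass:mat}
The tensor $D_s$ is symmetric, has eigenvalues in $[1/K,K]$, and is $K$-Lipschitz in $(x,t)$. The functions $D_v(s,t)\in[1/K,K]$ and $\xi(s,t)$ are measurable. The velocities satisfy $|\bm u_v|\le K$ and $\|\bm u_s\|_{L^\infty(0,T;H^2(\Omega))}\le K$. Finally, there are numbers $\xi_\pm$ with
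\begin{equation}\label{eq:xi}
0\le\xi_-\le\xi\le\xi_+\le K(\xi_-+\eps^{-1}).
\end{equation}
\end{assumption}

Both assumptions are in force throughout. Condition~\eqref{eq:xi} admits every measurable permeability with $0\le\xi\le K/\eps$, and every nonnegative constant. We write $u_{v,s}=\bm u_v\cdot\bm\tau$, $\hat u=\avg{u_{v,s}}$ and $\bm u_\perp=\bm u_v-u_{v,s}\bm\tau$.

Let $c_s^0\in H^1_0(\Omega)$. The size of the data is measured by $N=N_s+N_v$, where
\begin{equation}\label{eq:N}
\begin{split}
N_s&=\|f_s\|_{1,\Omega}+\min\big\{\ell^{1/2}\|c_s^0\|_{H^1(\Omega)},\ \|c_s^0\|_{H^2(\Omega)}\big\},\\
N_v&=\eps^{-1}\big(\|f_v\|_{\Omega_v}+\|c_v^0\|_{L^2(\Omega_v(0))}\big).
\end{split}
\end{equation}
The $H^2$ norm may be infinite. Since $|\Omega_v|\simeq\eps^2$, bounded vessel data have $N_v\lesssim1$.

\begin{remark}
This is the setting of the error analysis in~\cite{MZKR}, with the following qualifications. We ask for a $C^3$ centerline in place of a $C^2$ one. We state explicitly that the radii and the annular gap are comparable to $\eps$, as needed for scaling arguments. The bound on $\partial_tR_i$ plays the role of the bound on $\nabla\cdot\bm w$ in~\cite{MZKR}. The conditions on $D_s$ guarantee the $H^2$ regularity that is invoked there.
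\end{remark}

\section{The full and reduced transport models}\label{sec:models}

\subsection{A common weak formulation}
Both models have unknowns $U=(U_v,U_s)$, where $U_v$ is defined on $\Omega_v(t)$ and $U_s$ on a set $O_s(t)$. Define
\begin{gather*}
a_v(\phi,\psi)=(D_v\nabla\phi-\bm u_v\phi,\nabla\psi)_{\Omega_v},\qquad
a_O(\phi,\psi)=(D_s\nabla\phi-\bm u_s\phi,\nabla\psi)_O,\\
\hat a(\phi,\psi)=\big(A(D_v\partial_s\phi-\hat u\phi),\partial_s\psi\big)_\Lambda,\qquad
(U,\phi)=(U_v,\phi_v)_{\Omega_v}+(U_s,\phi_s)_{O_s}.
\end{gather*}
In the \emph{full model}, $O_s=\Omega_s$, and $\bm V(t)$ consists of the pairs in $H^1(\Omega_v)\times H^1(\Omega_s)$ whose second component vanishes on $\partial\Omega$. We set
\[
[U]=U_v-U_s,\qquad a(U,\phi)=a_v(U_v,\phi_v)+a_{\Omega_s}(U_s,\phi_s),\qquad b(U,\phi)=(\xi[U],[\phi])_\Gamma.
\]
In the \emph{reduced model}, $O_s=\Omega$, $\bm V=H^1(\Lambda)\times H^1_0(\Omega)$, and
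\[
[U]=U_v-\overline{U_s},\qquad a(U,\phi)=\hat a(U_v,\phi_v)+a_\Omega(U_s,\phi_s),\qquad b(U,\phi)=(\xi P[U],[\phi])_\Lambda.
\]
In either case, $U\in L^2(0,T;\bm V)$ is a solution with right-hand side $\cF\in L^2(0,T;\bm V')$ and initial value $U^0$ if
\begin{equation}\label{eq:weak}
\int_0^T\big(-(U,\partial_t\phi)+a(U,\phi)+b(U,\phi)\big)\dd t=\int_0^T\avg{\cF,\phi}\dd t+(U^0,\phi(0))
\end{equation}
for all $\phi\in L^2(0,T;\bm V)$ with square integrable $\partial_t\phi$ and $\phi(T)=0$.

We denote by $(c_v,c_s)$ the solution of the full model with sources $(f_v,f_s)$ and initial value $(c_v^0,c_s^0)$. We denote by $(\cc,c)$ the solution of the reduced model with sources $(\avg{f_v},f_s)$ and initial value $(\avg{c_v^0},c_s^0)$. These are the two problems compared in~\cite{MZKR}.

In reference coordinates, \eqref{eq:weak} reads
\begin{equation}\label{eq:ale}
\avg{\partial_t(\rho\tilde U),\tilde\phi}+a(U,\phi)+(U,\bm w\cdot\nabla\phi)+b(U,\phi)=\avg{\cF,\phi}.
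\end{equation}
By Lions' theorem there is a unique solution, and $\tilde U\in L^2(0,T;\bm V)\cap H^1(0,T;\bm V')$; see also~\cite{AES,MZKR}. Testing with $U$ and using~\eqref{eq:flow} and Gr\"onwall's inequality gives
\begin{equation}\label{eq:energy}
\|U\|_X^2\lesssim(U^0,U^0)+\sup_{0\le t\le T}\int_0^t\avg{\cF,U},\qquad
\|U\|_X:=\|U_v\|_{E(\Omega_v)}+\|U_s\|_{E(O_s)}+\|\xi^{1/2}[U]\|_\Gamma.
\end{equation}
For $\xi=0$, the full model splits into two problems. We call them the \emph{no-flux problems} on $\Omega_v$ and $\Omega_s$.

\subsection{Two auxiliary solutions}
The \emph{free problem} is
\[
\partial_tp-\nabla\cdot(D_s\nabla p-\bm u_sp)=f\quad\text{in }\Omega,\qquad p=0\quad\text{on }\partial\Omega.
\]
Let $\HH=L^2(0,T;H^2\cap H^1_0(\Omega))\cap H^1(0,T;L^2(\Omega))$. Testing with $\partial_tp$ and using elliptic regularity on convex domains~\cite{Gr} gives $\|p\|_\HH\lesssim\|f\|_\Omega+\|p(0)\|_{H^1(\Omega)}$. We write $p=Sf$ when $p(0)=0$. The adjoint $\psi=S^*g$ solves
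\[
-\partial_t\psi-\nabla\cdot(D_s\nabla\psi)-\bm u_s\cdot\nabla\psi=g,\qquad\psi|_{\partial\Omega}=0,\quad\psi(T)=0,
\]
and likewise $\|\psi\|_\HH\lesssim\|g\|_\Omega$.

Let $c_r$ solve the free problem, and let $c_*$ solve the no-flux problem on $\Omega_s$, both with data $f_s$ and $c_s^0$. Then
\[
e_0=c_*-c_r
\]
is the modelling error in the surroundings of an impermeable vessel. By the transport theorem, $e_0$ solves the no-flux problem with zero initial value and right-hand side
\begin{equation}\label{eq:e0}
\phi\mapsto\big((\bm j+c_r\bm w)\cdot\bm n,\phi\big)_{\partial B},\qquad \bm j=D_s\nabla c_r-\bm u_sc_r,
\end{equation}
where $\bm n$ points out of $B$.

\section{Inequalities over slender and moving domains}\label{sec:ineq}

\subsection{Averages, traces and extensions}
Let $\Sigma$ be $\Theta$, the disc $\{r<3\eps\}$, or the annulus $\{R_2<r<3\eps\}$. Let $\phi_\Sigma$ be a mean of $\phi$, with or without the weight $J$, over a concentric circle of radius $\simeq\eps$ or a concentric disc or annulus of area $\simeq\eps^2$ in $\overline\Sigma$. For any such circle $\gamma$, the scaled Poincar\'e and trace inequalities are
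\begin{equation}\label{eq:poincare}
\begin{split}
\|\phi-\phi_\Sigma\|_{L^2(\Sigma)}+\eps^{1/2}\|\phi-\phi_\Sigma\|_{L^2(\gamma)}&\lesssim\eps\|\nabla_y\phi\|_{L^2(\Sigma)},\\
\eps^{1/2}\|\phi\|_{L^2(\gamma)}&\lesssim\|\phi\|_{L^2(\Sigma)}+\eps\|\nabla_y\phi\|_{L^2(\Sigma)}.
\end{split}
\end{equation}
In particular, two such means differ by $O(\|\nabla_y\phi\|_{L^2(\Sigma)})$.

On the disc of radius $r_0$ we have $\|\phi\|_{L^p}\lesssim p^{1/2}\|\phi\|_{H^1}$ for $p\ge2$. Taking $p=\ell$ and using H\"older's inequality, as in~\cite[Lemma 6.4]{MZKR}, gives
\begin{equation}\label{eq:log}
\|\phi\|_{L^2(Q)}+\eps^{1/2}\|\phi\|_{L^2(\Gamma)}\lesssim\eps\ell^{1/2}\|\phi\|_{H^1(\Omega)}.
\end{equation}

For $\partial\in\{\partial_s,\partial_t\}$, Leibniz's rule gives $A(\partial\avg\psi-\avg{\partial\psi})=\sum_i(-1)^i\,\partial R_i\int_{r=R_i}(\psi-\avg\psi)$. With $\psi=J\phi$ and~\eqref{eq:poincare}, we obtain
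\begin{equation}\label{eq:leibniz}
\begin{split}
\|\partial_s\phi^\circ-\avg{\partial_s\phi}\|_{L^2(\Omega_v)}&\lesssim(\eps+\eps_s)\|\phi\|_{H^1(\Omega_v)},\\
\|\partial_t\phi^\circ-(\partial_t\phi)^\circ\|_{L^2(\Omega_v)}&\lesssim\eps\|\phi\|_{H^1(\Omega_v)}.
\end{split}
\end{equation}

We need a variant of the extension operators in~\cite{SW,MZKR} that is also bounded in $L^2$.

\begin{lemma}[Extension]\label{lem:ext}
There is a linear extension operator $\cE$ from $\Omega_s(t)$ to $\Omega$ that is independent of $t$ in reference coordinates and satisfies $\|\cE\phi\|_{H^k(Q)}\lesssim\|\phi\|_{H^k(Q\cap\Omega_s)}$ for $k=0,1$.
\end{lemma}

\begin{proof}
We work in the reference configuration. In each cross-section of $Q$, subtract the mean of $\phi$ over $\{\eps<r<2\eps\}$, extend into $\{r<\eps\}$ by reflection and a cutoff at scale $\eps$, and add the mean back. This operation commutes with $\partial_s$. By~\eqref{eq:poincare}, the resulting function $\phi_1$ satisfies both bounds.

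On $\{-\eps<s<0,\ r<\eps\}$, the difference $\phi-\phi_1$ vanishes at $r=\eps$. Its $L^2$ norm there is therefore at most a constant times $\eps$ times that of its gradient. In $B$, define $\cE\phi$ as the sum of $\phi_1$, of $(1-s/\eps)_+(\phi-\phi_1)(-s,y)$, and of the analogous term at $s=L$. The traces match on $\partial B$, and both bounds hold.
\end{proof}

In the reduced model, $\cE$ denotes the identity.

\subsection{Half derivatives in time}
Write $\delta_hp=p(\cdot+h)-p$. For $p\in\HH$, define
\[
\|p\|_{\mathcal B}=\|p\|_Q+\int_0^Th^{-3/2}\|\delta_hp\|_{L^2(0,T-h;L^2(Q))}\dd h,\qquad\|p\|_Y=\|p\|_{1,Q}+\|p\|_{\mathcal B}.
\]
For a function $z$, or a pair of functions, on sets transported by $\Phi_t$, define
\[
\|z\|_\cN=\|\tilde z\|_{L^\infty(0,T;L^2)}+\sup_{0<h<T}h^{-1/2}\|\delta_h\tilde z\|_{L^2(0,T-h;L^2)}.
\]
Multiplication by the indicator function of a time interval is uniformly bounded in this norm.

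The norm $\|\cdot\|_{\mathcal B}$ is that of the Besov space $B^{1/2}_{2,1}=(L^2,H^1)_{1/2,1}$ of $L^2(Q)$-valued functions on $(0,T)$. We use three standard facts~\cite{BL}. This space embeds in $L^\infty\cap B^{1/2}_{2,\infty}$. Its norm satisfies
\begin{equation}\label{eq:interp}
\|p\|_{\mathcal B}\lesssim\|p\|_Q^{1/2}\big(\|p\|_Q+\|\partial_tp\|_Q\big)^{1/2}.
\end{equation}
Finally, a linear functional on $H^1$ that is bounded by the right-hand side of~\eqref{eq:interp} is bounded by a constant times $\|p\|_{\mathcal B}$. The constants do not depend on the Hilbert space $L^2(Q)$.

\begin{lemma}[Pairing with a time derivative]\label{lem:pair}
Let $p\in\HH$, and let $O(t)\subset Q$ be transported by $\Phi_t$. Then
\[
\|1_Qp\|_\cN\lesssim\|p\|_Y,\qquad\Big|\int_0^T(\partial_tp,z)_{O(t)}\dd t\Big|\lesssim\|p\|_Y\|z\|_\cN.
\]
\end{lemma}

\begin{proof}
We have $\|\phi\circ\Phi_{t+h}-\phi\circ\Phi_t\|_{L^2(Q)}\lesssim h\|\nabla\phi\|_{L^2(Q)}$. Hence $\|\tilde p\|_{\mathcal B}\lesssim\|p\|_Y$, and the first bound follows from the embedding.

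For the second, note that $\partial_t\tilde p$ is the pullback of $\partial_tp+\bm w\cdot\nabla p$. The term with $\bm w$ satisfies the bound by the Cauchy--Schwarz inequality. It remains to estimate $\iint z'\partial_t\tilde p$, where $z'=\rho\tilde z$ is extended by zero to $\R\times Q$. By~\eqref{eq:flow}, $\|\delta_hz'\|_{L^2}\lesssim h^{1/2}\|z\|_\cN$ for all $h>0$. Let $z_h'(t)=h^{-1}\int_t^{t+h}z'$. For $v\in H^1(\R;L^2(Q))$,
\[
\Big|\iint z'\partial_tv\Big|\le\|z'-z_h'\|_{L^2}\|\partial_tv\|_{L^2}+\|\partial_tz_h'\|_{L^2}\|v\|_{L^2}
\lesssim\|z\|_\cN\big(h^{1/2}\|\partial_tv\|_{L^2}+h^{-1/2}\|v\|_{L^2}\big).
\]
Functions on $(0,T)$ can be extended to $\R$ boundedly in both $L^2$ and $H^1$. Optimizing in $h$ therefore bounds this functional by $\|z\|_\cN$ times the right-hand side of~\eqref{eq:interp}, and hence by $\|z\|_\cN\|v\|_{\mathcal B}$. Take $v=\tilde p$.
\end{proof}

\subsection{Free solutions near the centerline}

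\begin{lemma}[Bounds in the tube]\label{lem:tube}
\begin{enumerate}
\item[(a)] For $p\in\HH$, we have $\|p\|_Y\lesssim\eps\ell^{1/2}\|p\|_\HH$.
\item[(b)] If $g$ vanishes outside $Q$, then $\|Sg\|_Y+\|S^*g\|_Y+\|Sg\|_\Omega\lesssim\eps\|g\|_\Omega$.
\item[(c)] If $g$ vanishes outside a time-independent subset of $Q$ of volume $O(\eps^3)$, then $\|Sg\|_Q\lesssim\eps^2\|g\|_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\mu_i,\varphi_i)$ be the Dirichlet eigenpairs of $-\Delta$ in $\Omega$. For $j\ge0$, let $p_j$ be the orthogonal projection of $p$ onto the span of the functions $\varphi_i(x)\cos(\pi nt/T)$ with $4^j\le1+\mu_i+n<4^{j+1}$. The norms $\|p\|_{(\nu)}^2=\sum_j4^{\nu j}\|p_j\|_\Omega^2$ define a Hilbert scale, and $\|p\|_{(2)}\simeq\|p\|_\HH$. Both $S$ and $S^*$ are bounded from order $0$ to order $2$. By duality and interpolation,
\begin{equation}\label{eq:scale}
\|Sg\|_{(\nu)}+\|S^*g\|_{(\nu)}\lesssim\|g\|_{(\nu-2)},\qquad0\le\nu\le2.
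\end{equation}

Let $\phi$ be a combination of the $\varphi_i$ with $\mu_i<4^{j+1}$. Interior regularity gives $\|\phi\|_{H^k(\cU)}\lesssim2^{kj}\|\phi\|_{L^2(\Omega)}$ for $k\le3$. We apply Agmon's inequality $\|v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v\|_{H^2}$ to $\phi$ and $\nabla\phi$ on the planar cross-sections of $\cU$. With $\alpha_j=\min\{1,\eps2^j\}$, this gives
\[
\|\phi\|_{L^2(Q)}+2^{-j}\|\nabla\phi\|_{L^2(Q)}\lesssim\alpha_j\|\phi\|_{L^2(\Omega)}.
\]
Taking $\phi=p_j(t)$ and $\phi=\partial_tp_j(t)$ and using~\eqref{eq:interp}, we find
\begin{equation}\label{eq:block}
\|p_j\|_Q\lesssim\alpha_j\|p_j\|_\Omega,\qquad\|p_j\|_Y\lesssim\alpha_j2^j\|p_j\|_\Omega.
\end{equation}
Since $\sum_j\alpha_j^24^{-j}\lesssim\eps^2\ell$, part (a) follows from the Cauchy--Schwarz inequality.

In (b), we have $\|g_j\|_\Omega^2\le\|g\|_\Omega\|g_j\|_Q$, so $\|g_j\|_\Omega\lesssim\alpha_j\|g\|_\Omega$. Thus $\|g\|_{(-2)}\lesssim\eps\|g\|_\Omega$ and $\|g\|_{(-1/2)}\lesssim\eps^{1/2}\|g\|_\Omega$. By~\eqref{eq:block},
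\[
\|p\|_Y\lesssim\sum_j\alpha_j2^{-j/2}\|p\|_{(3/2)}\lesssim\eps^{1/2}\|p\|_{(3/2)}.
\]
Part (b) now follows from~\eqref{eq:scale} with $\nu=3/2$ and $\nu=0$.

In (c), Agmon's inequality in three dimensions gives $\|\phi\|_{L^\infty(\cU)}\lesssim2^{3j/2}\|\phi\|_{L^2(\Omega)}$. Hence $\|g_j\|_\Omega\lesssim\alpha_j^{3/2}\|g\|_\Omega$ and $\|g\|_{(-5/4)}\lesssim\eps^{5/4}\|g\|_\Omega$. By~\eqref{eq:scale} with $\nu=3/4$ and $\nu=2$,
\[
\|Sg\|_Q\lesssim\sum_j\alpha_j\min\{\eps^{5/4}2^{-3j/4},4^{-j}\}\|g\|_\Omega\lesssim\eps^2\|g\|_\Omega.\qedhere
\]
\end{proof}

\begin{lemma}[The solution without a vessel]\label{lem:cr}
We have $\|c_r\|_Y\lesssim\eps N_s$. If $c_s^0\in H^2(\Omega)$, then
\begin{equation}\label{eq:W26}
\|c_r\|_{L^2(0,T;W^{2,6}(\cU))}+\|\partial_tc_r\|_{L^2(0,T;L^6(\cU))}\lesssim\|f_s\|_{1,\Omega}+\|c_s^0\|_{H^2(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $c_s^0\in H^2(\Omega)$, and normalize the right-hand side of~\eqref{eq:W26} to one. Let $z$ be the heat flow in $\R^3$ of an $H^2$ extension of $c_s^0$. It is bounded in $L^2(0,T;H^3)\cap H^1(0,T;H^1)$, and hence in the norms on the left of~\eqref{eq:W26}. Let $v$ be $c_r-z$ multiplied by a cutoff that equals one on $\cU$ and is supported in a smooth subdomain of $\Omega$. Then $v$ has zero initial and boundary values. Since $c_r$ is bounded in $\HH$, Sobolev's embedding shows that $\partial_tv-D_s:\nabla^2v$ is bounded in $L^2(0,T;L^6)$.

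For the Dirichlet problem with continuous, uniformly elliptic coefficients on a smooth domain, maximal regularity~\cite{DHP} bounds $\partial_tv$ and $\nabla^2v$ in $L^2(0,T;L^6)$ by the source in that space. This proves~\eqref{eq:W26}.

It follows that $c_r$ and $\nabla c_r$ are bounded in $L^2(0,T;L^\infty(\cU))$. The inequality $\|\phi\|_{L^\infty}\lesssim\|\phi\|_{L^6}^{3/4}\|\phi\|_{W^{2,6}}^{1/4}$ also gives $\|\delta_hc_r\|_{L^2(0,T-h;L^\infty(\cU))}\lesssim h^{3/4}$. Since $|Q|\simeq\eps^2$, we obtain $\|c_r\|_Y\lesssim\eps$. For the other term in the minimum in~\eqref{eq:N}, apply this bound to $Sf_s$, and apply Lemma~\ref{lem:tube}(a) to $c_r-Sf_s$.
\end{proof}

\section{Estimates of the modelling error}\label{sec:error}

We first compare each model with the free problem. We then estimate the errors in the vessel and in the surroundings, and finally return to the vessel to gain a further half order. In the surroundings we use the norm
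\[
\tn z=\|z\|_{E(\Omega_s)}+\eps^{-1/2}\|z\|_\Gamma+\eps^{-1}\ell^{-1/2}\|z\|_{\Omega_s}.
\]
Note that $\|\bar z\|_\Lambda\lesssim\tn z$.

\subsection{Comparison with the free problem}
For $\phi\in\bm V(t)$, set
\[
|\phi|_Q=\|\phi_v\|_{H^1(\Omega_v)}+\|\cE\phi_s\|_{H^1(Q)}+\|\xi^{1/2}[\phi]\|_{L^2(\Gamma)}.
\]
We call a right-hand side $F$ \emph{local of size $\beta$} if $|\avg{F(t),\phi}|\le\beta_0(t)|\phi|_Q$ for some $\beta_0$ with $\|\beta_0\|_{L^2(0,T)}\le\beta$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $p\in\HH$ solve the free problem with source $f$. Let $U$ solve the full or the reduced model, with $U_s^0=p(0)$ and right-hand side $\phi\mapsto(f,\cE\phi_s)_\Omega+\avg{F,\phi}$, where $F$ is local of size $\beta$. Then
\[
\|U_v\|_{E(\Omega_v)}+\|\xi^{1/2}[U]\|_\Gamma+\tn{U_s-p}\lesssim\cD:=\|p\|_Y+\beta+\|U_v^0\|_{L^2(\Omega_v(0))}.
\]
\end{lemma}

\begin{proof}
We (I) subtract a lifting of $p$ that has no jump, (II) estimate the time translates of the remainder, and (III) close the estimate by duality.

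\emph{Step I.} Let $p^*(s)$ be the mean of $p$ over $\{r<3\eps\}$. Fix a cutoff $\eta\in C_c^2(Q)$ with $0\le\eta\le1$ and $|\nabla\eta|\lesssim\eps^{-1}$ that equals one on $\{s\in\Lambda,\ r\le\eps\}$. Define
\[
\Pi p=p+\eta(p^*-p),\qquad\iota p=(\Pi p|_{\Omega_v},\Pi p|_{O_s}).
\]
The operator $\Pi$ does not depend on time. By~\eqref{eq:poincare} it is bounded in $L^2(Q)$ and in $H^1(Q)$, and hence in $\|\cdot\|_Y$. In both models, $\iota p\in\bm V$ and $[\iota p]=0$. By~\eqref{eq:poincare} and Lemma~\ref{lem:pair},
\[
\|\Pi p\|_{E(Q)}+\tn{\Pi p-p}\lesssim\|p\|_Y.
\]
It therefore suffices to prove $\|V\|_X+\tn{V_s}\lesssim\cD$ for $V=U-\iota p$.

Introduce the form
\[
m(p,\phi)=(\iota p,\phi)-(p,\cE\phi_s)_\Omega=(\Pi p,\phi_v)_{\Omega_v}+(\Pi p,\phi_s)_{O_s\cap Q}-(p,\cE\phi_s)_Q.
\]
Lemmas~\ref{lem:ext} and~\ref{lem:pair} give
\begin{equation}\label{eq:m}
\Big|\int_0^Tm(\partial_tp,Z)\dd t\Big|\lesssim\|p\|_Y\|1_QZ\|_\cN.
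\end{equation}
Since the integrands cancel outside $Q$, we also have
\begin{equation}\label{eq:a}
|a(\iota p,\phi)-a_\Omega(p,\cE\phi_s)|+|a(\phi,\iota p)-a_\Omega(\cE\phi_s,p)|\lesssim\|p\|_{H^1(Q)}|\phi|_Q.
\end{equation}

Insert $\iota p$ into the left-hand side of~\eqref{eq:weak} and integrate by parts in time. The transport theorem produces the integrals of $\nabla\cdot(\bm w\,\phi_i\Pi p)$ over $\Omega_v$ and $O_s$. By~\eqref{eq:flow}, these obey the bound in~\eqref{eq:a}. Subtract the free equation tested with $\cE\phi_s$. We find that $V$ solves the model with a right-hand side
\[
\avg{\cF,\phi}=\avg{F',\phi}-m(\partial_tp,\phi),
\]
where $F'$ is local of size $O(\cD)$. Consequently,
\begin{equation}\label{eq:F}
\Big|\int_0^T\avg{\cF,Z}\dd t\Big|\lesssim\cD\big(\||Z|_Q\|_{L^2(0,T)}+\|1_QZ\|_\cN\big).
\end{equation}
The initial value $V(0)$ vanishes outside $Q$ and has $L^2$ norm $O(\cD)$.

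Put
\[
I_1=\|V\|_X,\qquad I_2=\|V\|_\cN,\qquad I_3=\eps^{-1/2}\|V_s\|_\Gamma.
\]
All three are finite, because $\tilde V\in L^2(0,T;\bm V)\cap H^1(0,T;\bm V')$. From~\eqref{eq:energy}, and~\eqref{eq:F} with $Z=1_{(0,t)}V$, we obtain
\begin{equation}\label{eq:I1}
I_1^2\lesssim\cD(\cD+I_1+I_2).
\end{equation}

\emph{Step II.} Define a Lipschitz function $\Psi$ on $\R^2$ and its primitive by
\[
\Psi(v,v')=\begin{cases}\operatorname{sgn}(v-v')\min\{|v-v'|,|v|\}&\text{if }\xi_-\le1/\eps,\\ v-v'&\text{if }\xi_->1/\eps,\end{cases}
\qquad\Upsilon(v,v')=\int_{v'}^v\Psi(z,v')\dd z.
\]
On at least a quarter of the interval between $v'$ and $v$, both $|z-v'|$ and $|z|$ are at least $|v-v'|/4$. Hence, in both cases,
\[
\tfrac1{16}|v-v'|^2\le\Upsilon(v,v')\le\tfrac12|v-v'|^2.
\]

Fix $0<h<T$. For almost every $t<T-h$, test~\eqref{eq:ale} for $V$ at times $t'\in(t,t+h)$ with $\Psi(\tilde V(t'),\tilde V(t))$, applied componentwise. This test function lies in $\bm V$ in both models. The chain rule gives
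\[
\avg{\partial_{t'}(\rho\tilde V),\Psi}=\frac{\mathrm d}{\mathrm dt'}\int\rho\Upsilon+\int\partial_{t'}\rho\,(\tilde V\Psi-\Upsilon).
\]
To justify this identity, approximate $\tilde V$ by functions smooth in time. The time derivatives converge strongly in $L^2(\bm V')$, and the test functions converge weakly in $L^2(\bm V)$.

We integrate in $t'$ and then in $t$. Since $\Upsilon$ vanishes at $t'=t$, Fubini's theorem gives
\begin{equation}\label{eq:translate}
\|\delta_h\tilde V\|_{L^2(0,T-h;L^2)}^2\lesssim hI_1^2+\Big|\int_0^T\big(\avg{\cF,Z}-a(V,Z)-(V,\bm w\cdot\nabla Z)-b(V,Z)\big)\dd t'\Big|,
\end{equation}
where
\[
\tilde Z(t')=\int_0^h1_{(h',T-h+h')}(t')\,\Psi\big(\tilde V(t'),\tilde V(t'-h')\big)\dd h'.
\]
Since $\Psi$ is Lipschitz and $\Psi(0,0)=0$, we have $\|Z\|_\cN\lesssim hI_2$ and $\|Z_v\|_{1,\Omega_v}+\|Z_s\|_{1,O_s}\lesssim hI_1$.

It remains to bound the jump of $Z$. If $\xi_-\le1/\eps$, then $\xi_+\le2K/\eps$ and $|Z_i|\le h|V_i|$ pointwise. Expressing $V_v$ on $\Gamma$ through $[V]$ and $V_s$, we obtain
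\[
\|\xi^{1/2}[Z]\|_\Gamma\lesssim h\big(\|\xi^{1/2}[V]\|_\Gamma+\xi_+^{1/2}\|V_s\|_\Gamma\big)\lesssim h(I_1+I_3).
\]
If $\xi_->1/\eps$, then $\xi_+\le2K\xi_-$ and $\Psi$ is linear. The jump commutes with the pullback, so $\|\xi^{1/2}[Z]\|_\Gamma\lesssim h\xi_+^{1/2}\|[V]\|_\Gamma\lesssim hI_1$. In both cases, \eqref{eq:translate} and~\eqref{eq:F} give
\begin{equation}\label{eq:I2}
I_2^2\lesssim(I_1+\cD)(I_1+I_2+I_3).
\end{equation}

\emph{Step III.} Let $g\in L^2((0,T)\times\Omega)$ and $\psi=S^*g$. Test the equation for $\psi$ with $\cE V_s$, and the equation for $V$ with $\iota\psi$. The exchange term vanishes because $[\iota\psi]=0$. Subtracting the two identities yields
\[
\int_0^T(g,\cE V_s)_\Omega=\int_0^T\big(m(\partial_t\psi,V)+a_\Omega(\cE V_s,\psi)-a(V,\iota\psi)+\avg{\cF,\iota\psi}\big)+(V(0),\iota\psi(0)).
\]
By~\eqref{eq:m}--\eqref{eq:F} and Lemma~\ref{lem:pair}, the right-hand side is $O((I_1+I_2+\cD)\|\psi\|_Y)$. We use Lemma~\ref{lem:tube}(a) for general $g$, and Lemma~\ref{lem:tube}(b) for $g$ supported in $Q$. This gives
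\begin{equation}\label{eq:dual}
\ell^{-1/2}\|\cE V_s\|_\Omega+\|\cE V_s\|_Q\lesssim\eps(I_1+I_2+\cD).
\end{equation}
The trace inequality in~\eqref{eq:poincare} now implies $I_3\lesssim I_1+I_2+\cD$. Inserting this in~\eqref{eq:I2} gives $I_2\lesssim I_1+\cD$, and then~\eqref{eq:I1} gives $I_1\lesssim\cD$. Hence $I_1+I_2+I_3\lesssim\cD$, and~\eqref{eq:dual} completes the proof.
\end{proof}

\begin{lemma}[Uniform bounds]\label{lem:bounds}
We have $\tn{e_0}\lesssim\eps N_s$ and
\[
\|c_v\|_{E(\Omega_v)}+\|\cc\|_{E(\Omega_v)}+\|\xi^{1/2}(c_v-c_s)\|_\Gamma+\tn{c_s-c_r}+\tn{c-c_r}\lesssim\eps N.
\]
\end{lemma}

\begin{proof}
In both models, the source in the vessel is local of size $O(\eps N_v)$. For the reduced model, apply Lemmas~\ref{lem:comp} and~\ref{lem:cr} with $p=c_r$.

For the full model, put $g=1_Bf_s$ and take $p=c_r-Sg$, whose source is $1_{\Omega_s}f_s$. By~\eqref{eq:log}, $\|g\|_\Omega\lesssim\eps\ell^{1/2}N_s$. The energy estimate for the free problem and~\eqref{eq:log} give
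\[
\|Sg\|_{E(\Omega)}\lesssim\eps\ell^{1/2}\|g\|_\Omega,\qquad\eps^{-1/2}\|Sg\|_\Gamma\lesssim\eps\ell\|g\|_\Omega.
\]
With Lemma~\ref{lem:tube}(b), we obtain $\|Sg\|_Y+\tn{Sg}\lesssim\ell^{-1/2}\|g\|_\Omega\lesssim\eps N_s$. Lemma~\ref{lem:comp} then gives the claim. The bound for $e_0$ is the special case $\xi=0$ with zero vessel data.
\end{proof}

\subsection{The error in the vessel}

\begin{prop}[Error in the vessel]\label{prop:vessel}
Let $\kappa=\big((\eps+\xi_+)/(\eps+\xi_-)\big)^{1/2}$. Then $\|c_v-\cc\|_{E(\Omega_v)}\lesssim\eps N$, and
\begin{equation}\label{eq:vessel}
\|c_v-\cc\|_{\Omega_v}\lesssim\Big(\kappa\,\eps^2+\frac{\eps^{3/2}\eps_s}{(\eps+\xi_-)^{1/2}}\Big)N.
\end{equation}
\end{prop}

We comment on the bound before proving it. If $\xi$ is comparable to a constant of any size and $\eps_s\lesssim\eps$, the error is $O(\eps^2N)$. The constants in~\eqref{eq:old} involve unweighted norms of the data, which corresponds to $N\lesssim\eps^{-1}$. With that normalization, \eqref{eq:vessel} gives $\eps^{1/2}+\eps_s$ for any bounded $\xi\ge0$, and $\eps+\eps^{1/2}\eps_s$ for $\xi\simeq1$.

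\begin{proof}
The energy bound follows from Lemma~\ref{lem:bounds}. For~\eqref{eq:vessel}, we derive a 1D equation for $c_v^\circ$. The fluxes through the wall per unit length in the two models are
\[
q=\xi P\,\overline{J_\Gamma(c_v-c_s)},\qquad\hat q=\xi P(\cc-\bar c).
\]
With $d=c_v^\circ-\cc$ and $\zeta=\overline{c_v}-c_v^\circ+\overline{(J_\Gamma-1)(c_v-c_s)}$, we have
\begin{equation}\label{eq:q}
q-\hat q=\xi P\big(d+\zeta-\overline{c_s}+\bar c\big).
\end{equation}
By~\eqref{eq:poincare} and Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:M}
\begin{gathered}
M:=\|\overline{c_v}-c_v^\circ\|_\Lambda+\|\overline{c_s}-\bar c\|_\Lambda\lesssim\eps N,\\
\|\xi^{1/2}\zeta\|_\Gamma+\|\xi^{1/2}(\overline{c_s}-\bar c)\|_\Gamma\lesssim(\eps\xi_+)^{1/2}M+(\eps+\eps_s)\eps N.
\end{gathered}
\end{equation}

For a function $\psi$ of $(s,t)$, we have
\[
a_v(c_v,\psi)=\big(A(D_v\avg{J^{-1}\partial_sc_v}-\avg{u_{v,s}c_v}),\partial_s\psi\big)_\Lambda.
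\]
The transverse velocity does not appear here. By~\eqref{eq:poincare} and~\eqref{eq:leibniz}, this expression differs from $\hat a(c_v^\circ,\psi)$ by $O(\eps+\eps_s)\|c_v\|_{H^1(\Omega_v)}\|\psi\|_{H^1(\Omega_v)}$. Also, $|\phi^\circ-\avg\phi|\lesssim\eps\avg{|\phi|}$, which we apply to $f_v$ and $c_v^0$. Testing both models with $(\psi,0)$ and subtracting therefore gives
\begin{equation}\label{eq:d}
\avg{\partial_t(Ad),\psi}+\hat a(d,\psi)+(q-\hat q,\psi)_\Lambda=\avg{G,\psi},
\end{equation}
where
\[
\Big|\int_0^T\avg{G,\psi}\Big|\lesssim(\eps+\eps_s)\eps N\|\psi\|_{1,\Omega_v},\qquad\|d(0)\|_{L^2(\Omega_v(0))}\lesssim\eps^2N.
\]
Take $\psi=d$ and use~\eqref{eq:q}, \eqref{eq:M} and Gr\"onwall's inequality. We obtain
\begin{equation}\label{eq:denergy}
\|d\|_{E(\Omega_v)}+\|\xi^{1/2}d\|_\Gamma\lesssim(\eps\xi_+)^{1/2}M+(\eps+\eps_s)\eps N.
\end{equation}
Since $d$ is constant on cross-sections, the left-hand side controls $(1+\xi_-/\eps)^{1/2}\|d\|_{\Omega_v}$. Adding $c_v-c_v^\circ$ and using~\eqref{eq:poincare}, we arrive at
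\begin{equation}\label{eq:master}
\|c_v-\cc\|_{\Omega_v}\lesssim\eps\|\nabla_yc_v\|_{\Omega_v}+\frac{\eps\,\xi_+^{1/2}M+\eps^{3/2}(\eps+\eps_s)N}{(\eps+\xi_-)^{1/2}}.
\end{equation}
Both $\|\nabla_yc_v\|_{\Omega_v}$ and $M$ are $O(\eps N)$, which proves~\eqref{eq:vessel}.
\end{proof}

\subsection{The error in the surroundings}

\begin{prop}[Error in the surroundings]\label{prop:tissue}
Let $\delta=\min\{1,\ \eps+\eps_s+(\eps\xi_+)^{1/2}\}$. Then
\begin{equation}\label{eq:exchange}
\tn{c_s-c-e_0}\lesssim\delta\eps N.
\end{equation}
Consequently,
\begin{equation}\label{eq:tissue}
\|c_s-c\|_{\Omega_s}\lesssim\eps^2|\ln\eps|^{1/2}(N_s+\delta N_v),\qquad\|c_s-c\|_{E(\Omega_s)}\lesssim\eps(N_s+\delta N_v).
\end{equation}
\end{prop}

By Lemma~\ref{lem:bounds}, ignoring the vessel altogether already achieves~\eqref{eq:tissue} with $\delta=1$. The factor $\delta$ is what the coupling gains. For example, let $\xi\simeq1$ and $\eps_s\lesssim\eps$, and spread a unit mass of solute evenly in the vessel, with all other data zero. Then $N_v\simeq\eps^{-2}$, and the $L^2$ error is still $O((\eps\ell)^{1/2})$.

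\begin{proof}
The bounds~\eqref{eq:tissue} follow from~\eqref{eq:exchange} and $\tn{e_0}\lesssim\eps N_s$. If $\delta=1$, then~\eqref{eq:exchange} follows from Lemma~\ref{lem:bounds}, so we assume $\delta<1$. We compare both models with the free solution generated by the exact flux $q$.

Let $g=1_{\mathcal C}\,q/(5\pi\eps^2)$ and $W=Sg$. Then $(g,\phi)_\Omega=(q,\phi_{\mathcal C})_\Lambda$, where $\phi_{\mathcal C}$ is the $J$-weighted mean over the cross-section of $\mathcal C$. By Lemmas~\ref{lem:tube}(b) and~\ref{lem:bounds},
\[
\|W\|_Y\lesssim\|q\|_\Lambda\lesssim\eps^{1/2}\|\xi(c_v-c_s)\|_\Gamma\lesssim\delta\eps N.
\]
The function $c_s-c_*$ solves the no-flux problem with zero initial value and right-hand side
\[
(\xi(c_v-c_s),\phi)_\Gamma=(g,\cE\phi)_\Omega+\big(\xi(c_v-c_s),\phi-\phi_{\mathcal C}\big)_\Gamma.
\]
By~\eqref{eq:poincare}, the last term is local of size $O(\delta\eps N)$. Lemma~\ref{lem:comp}, applied with zero permeability, gives
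\begin{equation}\label{eq:W1}
\tn{c_s-c_*-W}\lesssim\delta\eps N.
\end{equation}

Next put $U=(-d,\ c-c_r-W)$ and $\zeta'=\overline{c_s}-\overline{c_r}-\overline W-\zeta$. By~\eqref{eq:q}, we have $\hat q-q=\xi P([U]+\zeta')$. By~\eqref{eq:d} and the equations for $c$, $c_r$ and $W$, the pair $U$ solves the reduced model with right-hand side
\[
\phi\mapsto-(\xi P\zeta',[\phi])_\Lambda-\avg{G,\phi_v}+\big(q,\overline{\phi_s}-(\phi_s)_{\mathcal C}\big)_\Lambda.
\]
Since $c_s-c_r-W=e_0+(c_s-c_*-W)$, Lemma~\ref{lem:bounds}, \eqref{eq:M} and~\eqref{eq:W1} give $\|\xi^{1/2}\zeta'\|_\Gamma\lesssim\delta\eps N$. The last term is $O(\|q\|_{L^2(\Lambda)}\|\nabla\phi_s\|_{L^2(Q)})$ by~\eqref{eq:poincare}. The whole right-hand side is therefore local of size $O(\delta\eps N)$. Lemma~\ref{lem:comp} with $p=0$ gives $\tn{c-c_r-W}\lesssim\delta\eps N$. Together with~\eqref{eq:W1}, this proves~\eqref{eq:exchange}.
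\end{proof}

\subsection{A further half order in the vessel}
The leading correction to the reduced solution outside the vessel is odd in $y$, so it does not affect perimeter averages. To exploit this, we set
\begin{gather*}
\omega=\|\bm u_\perp\|_{L^\infty},\qquad\omega_0=\|\bm u_\perp-\avg{\bm u_\perp}\|_{L^\infty}\le2\omega,\\
N'=\|f_s\|_{1,\Omega}+\|c_s^0\|_{H^2(\Omega)}+\eps^{-1}\big(\|f_v\|_{\Omega_v}+\|c_v^0\|_{H^1(\Omega_v(0))}\big).
\end{gather*}

\begin{prop}[Refined error in the vessel]\label{prop:axial}
Assume that $D_s$ is scalar, $\xi_+\le K$ and $\eps_s\le K\eps$. Assume also that either $|\partial_su_{v,s}|\le K$ or $|u_{v,s}-\hat u|\le K\eps^{1/2}$. Then
\begin{equation}\label{eq:axial}
\|c_v-\cc\|_{\Omega_v}\lesssim\eps^2\Big(\omega+\frac{\omega_0+\eps^{1/2}}{(\eps+\xi_-)^{1/2}}\Big)N'.
\end{equation}
\end{prop}

For $\xi\simeq1$, the bound is $O((\omega\eps^2+\eps^{5/2})N')$. The first condition on $u_{v,s}$ admits Poiseuille profiles. If $\bm u_v$ is the restriction of a field bounded in $L^\infty(0,T;H^2(\Omega))$, then the second condition holds and $\omega_0\lesssim\eps^{1/2}$, since $H^2\subset C^{1/2}$. In that case the error is $O(\eps^2N')$ for every bounded $\xi\ge0$, even if parts of the wall are impermeable.

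\begin{proof}
Normalize $N'=1$. Then $N\le1$ and $\delta\lesssim\eps^{1/2}$. Lemma~\ref{lem:mean} in the appendix shows that $\|\overline{e_0}\|_\Lambda\lesssim\eps^{3/2}$. Hence~\eqref{eq:exchange} gives $\|\overline{c_s}-\bar c\|_\Lambda\lesssim\eps^{3/2}$. Let $e=c_v-\cc$. In view of~\eqref{eq:master}, it remains to prove
\begin{equation}\label{eq:goal}
\|\nabla e\|_{\Omega_v}\lesssim\eps\omega+\eps^{3/2},\qquad\|\bar e-e^\circ\|_\Lambda\lesssim\eps\omega_0+\eps^{3/2}.
\end{equation}

\emph{Step I.} Since $e^\circ=d$, the estimates~\eqref{eq:poincare}, \eqref{eq:M} and~\eqref{eq:denergy} give
\begin{equation}\label{eq:apriori}
\|\nabla e\|_{\Omega_v}\lesssim\eps,\qquad\|e\|_{\Omega_v}+\|\xi^{1/2}\avg{|e|}\|_\Gamma\lesssim\eps^{3/2},\qquad\int_0^T\big(|q-\hat q|,\avg{|e|}\big)_\Lambda\lesssim\eps^3.
\end{equation}
Moreover, $\|e(0)\|_{L^2(\Omega_v(0))}\lesssim\eps^2$. We claim that $e$ solves the no-flux problem on $\Omega_v$ with right-hand side
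\begin{equation}\label{eq:Fe}
\avg{\cF,\phi}=\int_\Lambda\int_\Theta\cc\,\bm u_\perp\cdot\nabla_y\phi\dd y\dd s-(q-\hat q,\phi^\circ)_\Lambda+\avg{G',\phi},
\end{equation}
where $|\int_0^T\avg{G',\phi}|\lesssim\eps^{3/2}\|\phi\|_{1,\Omega_v}$.

To see this, test the full model with $(\phi,0)$ and the reduced model with $(\phi^\circ,0)$, and subtract. By~\eqref{eq:poincare}, \eqref{eq:leibniz} and $J=1+O(\eps)$, the remainders from the time derivative, the diffusion, the transverse convection and the source are
\[
O(\eps)\big(\|\cc\|_{1,\Omega_v}+\|f_v\|_{\Omega_v}\big)\|\phi\|_{1,\Omega_v}=O(\eps^2)\|\phi\|_{1,\Omega_v}.
\]
The remainder from the exchange is $(\xi(c_v-c_s),\phi-\phi^\circ)_\Gamma$. It satisfies the required bound by~\eqref{eq:poincare} and Lemma~\ref{lem:bounds}. The last remainder is
\[
\int_\Lambda\int_\Theta u_{v,s}\,\cc\,\partial_s(\phi-\phi^\circ)\dd y\dd s,
\]
and we show that it is $O(\eps^{1/2})\|\cc\|_{H^1(\Omega_v)}\|\phi\|_{H^1(\Omega_v)}$. If $|u_{v,s}-\hat u|\le K\eps^{1/2}$, this follows from~\eqref{eq:leibniz}. If $|\partial_su_{v,s}|\le K$, integrate by parts in $s$. The volume and lateral terms carry factors $\eps$ and $\eps_s$ by~\eqref{eq:poincare}. At the two ends, apply the inequality
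\[
\|v\|_{L^2(\Theta)}^2\lesssim\|v\|_{L^2(\Omega_v)}\|v\|_{H^1(\Omega_v)}
\]
to $\cc$ and to $\phi-\phi^\circ$, which gives the factor $\eps^{1/2}$. This inequality follows from its one-dimensional version along the lines of constant $y$ in the reference vessel. The claim is proved.

\emph{Step II.} The energy estimate~\eqref{eq:energy}, with~\eqref{eq:apriori} and~\eqref{eq:Fe}, gives the first bound in~\eqref{eq:goal}.

For the second, let $\cT$ be the symmetrization in $y$ defined in the appendix, and put $e^+=\cT^*e$. By Lemma~\ref{lem:sym} and~\eqref{eq:apriori}, $e^+$ solves the no-flux problem with right-hand side $\avg{\cF,\cT\phi}$, up to a term with the same bound as $G'$. Since $\nabla_y\cT\phi$ is odd in $y$, we may replace $\bm u_\perp$ by $\bm u_\perp-\avg{\bm u_\perp}$ in~\eqref{eq:Fe}. Also, $|(\cT e^+)^\circ|\lesssim\avg{|e|}$. The energy estimate therefore gives $\|\nabla e^+\|_{\Omega_v}\lesssim\eps\omega_0+\eps^{3/2}$.

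Finally, $(e^+)^\circ=e^\circ$ and $|\overline{e^+}-\bar e|\lesssim\eps\,\overline{|e|}$. By~\eqref{eq:poincare},
\[
\|\bar e-e^\circ\|_\Lambda\lesssim\|\nabla e^+\|_{\Omega_v}+\|e\|_{\Omega_v}+\eps\|\nabla e\|_{\Omega_v}\lesssim\eps\omega_0+\eps^{3/2}.\qedhere
\]
\end{proof}

\section{The error in the 3D-1D-1D model}\label{sec:layers}

Let $R_1>0$. Following~\cite[Section 5]{MZKR}, we divide $B$ into a blood vessel $\Omega_1=\{r<R_1\}$ and a perivascular space $\Omega_2=\{R_1<r<R_2\}$. Each has its own coefficients and data, subject to the assumptions made for $\Omega_v$. We let $N_v$ be the sum of their two contributions. The wall $\Gamma_k=\{r=R_k\}$ has perimeter $P_k=2\pi R_k$ and permeability $\xi_k(s,t)$.

The full solution $(c_1,c_2,c_s)$ and the reduced solution $(\cc_1,\cc_2,c)$ are defined by~\eqref{eq:weak}, with $U_v=(U_1,U_2)$. The respective exchange forms are
\[
\sum_{k=1}^2\big(\xi_k(U_k-U_{k+1}),\phi_k-\phi_{k+1}\big)_{\Gamma_k},\qquad
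\sum_{k=1}^2\big(\xi_kP_k(U_k-U_{k+1}),\phi_k-\phi_{k+1}\big)_\Lambda.
\]
The index $3$ stands for the outer component in the first form, and for its perimeter average in the second.

\begin{prop}[Error in the 3D-1D-1D model]
Suppose that $\xi_k^-\le\xi_k\le K\xi_k^-$ for constants $\xi_k^-\ge0$ with $\xi_1^-\le K\xi_2^-$. Then
\[
\sum_{k=1}^2\|c_k-\cc_k\|_{\Omega_k}\lesssim\eps(\eps+\eps_s)N,\qquad\|c_s-c\|_{\Omega_s}\lesssim\eps^2|\ln\eps|^{1/2}N.
\]
\end{prop}

\begin{proof}
The lifting $\iota p$, with $\Pi p$ in all three components, has no jump on either wall. Each $\xi_k$ is comparable to a constant, so the linear choice of $\Psi$ in Step II of Lemma~\ref{lem:comp} controls both jumps of $Z$. The rest of that proof uses only the nonnegativity of the exchange form. Lemmas~\ref{lem:comp} and~\ref{lem:bounds} therefore hold for these models. In particular, $\tn{c_s-c}\lesssim\eps N$.

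Put $d_k=c_k^\circ-\cc_k$ and $d_3=0$. As in~\eqref{eq:q} and~\eqref{eq:M}, the difference of the fluxes through $\Gamma_k$ is $\xi_kP_k(d_k-d_{k+1}+\zeta_k)$, where
\[
\|\xi_k^{1/2}\zeta_k\|_{\Gamma_k}\lesssim\beta_k:=\big((\eps\xi_k^-)^{1/2}+\eps+\eps_s\big)\eps N.
\]
Each $d_k$ satisfies~\eqref{eq:d} with the difference of the net fluxes out of $\Omega_k$. Test these equations with $d_k$ and add them. Since $\beta_1\lesssim\beta_2$, we obtain $(1+\xi_2^-/\eps)^{1/2}\|d_2\|_{\Omega_2}\lesssim\beta_2$. The equation for $d_1$ alone then gives
\[
(1+\xi_1^-/\eps)^{1/2}\|d_1\|_{\Omega_1}\lesssim\beta_1+(\xi_1^-/\eps)^{1/2}\|d_2\|_{\Omega_2}.
\]
Thus $\|d_k\|_{\Omega_k}\lesssim\eps(\eps+\eps_s)N$ for both $k$. Finally, $\|c_k-c_k^\circ\|_{\Omega_k}\lesssim\eps^2N$ by~\eqref{eq:poincare}.
\end{proof}

\section{Examples attaining the rates}\label{sec:examples}

We take $\Omega=(-2,2)^3$ with coordinates $(s,y)$, and the straight, motionless vessel $\Omega_v=\{0<s<1,\ r<\eps\}$. We set $T=D_v=D_s=1$, $\bm u_s=0$ and $f_v=0$. Unless stated otherwise, $\xi=1$ and $\bm u_v=0$. Fix a cutoff $\chi=\chi_1(s)\chi_2(r)\in C_c^\infty(\Omega)$ that equals one near $\overline\Lambda$.

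The first two examples use the following consequence of~\eqref{eq:e0}. If $\psi(T)=0$, $\psi$ vanishes near $\partial\Omega$, and $\partial_n\psi=0$ on $\partial B$, then
\begin{equation}\label{eq:lower}
\Big|\int_0^1(\partial_nc_r,\psi)_{\partial B}\dd t\Big|\le\|e_0\|_{\Omega_s}\|\partial_t\psi+\Delta\psi\|_{\Omega_s}.
\end{equation}
By~\eqref{eq:exchange}, $\|c_s-c-e_0\|_{\Omega_s}\lesssim\eps^{5/2}\ell^{1/2}N$, which is negligible in both examples.

\begin{example}[The rate $\eps^2|\ln\eps|^{1/2}$ in the surroundings]
Let $c_v^0=0$, $c_s^0=\chi y_1$ and $f_s=-\Delta c_s^0$. Then $c_r=\chi y_1$ and $N\simeq1$. For a nonzero $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$, take
\[
\psi=(1-t)\varphi(s)\chi_2(r)H(r)\cos\theta,\qquad H(r)=-r\ln r+(\ell-1)\eps^2/r.
\]
We have $H'(\eps)=0$, $H(\eps)=(2\ell-1)\eps$ and $\Delta_y(H\cos\theta)=-2\cos\theta/r$. Hence $\|\partial_t\psi+\Delta\psi\|_{\Omega_s}\lesssim\ell^{1/2}$, while the left-hand side of~\eqref{eq:lower} is comparable to $\eps^2\ell$. Thus $\|c_s-c\|_{\Omega_s}\gtrsim\eps^2\ell^{1/2}$.
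\end{example}

\begin{example}[The rate $\eps^2|\ln\eps|$ for $H^1$ initial states]
The function
\[
z(r,t)=\int_{t+\eps^2}^{t+1}e^{-r^2/(4t')}\,\frac{\mathrm dt'}{t'}
\]
solves the heat equation. It satisfies $|\partial_rz|\lesssim(r^2+t+\eps^2)^{-1/2}$ and $|z|\lesssim1+|\ln r|$. Take $c_v^0=0$, and choose $c_s^0$ and $f_s$ so that $c_r=\chi z$. Then $\|c_s^0\|_{H^1(\Omega)}\lesssim\ell^{1/2}$. The source $f_s=-z\Delta\chi-2\chi_1\chi_2'\partial_rz$ satisfies $\|f_s\|_{1,\Omega}\lesssim1$. Let
\[
\psi=-(1-t)\,\chi\,\ln\big(t+\eps^2+(r-\eps)_+^2\big).
\]
The time derivative and the Laplacian of the logarithm are $O((t+\eps^2+r^2)^{-1})$, so $\|\partial_t\psi+\Delta\psi\|_{\Omega_s}\lesssim\ell^{1/2}$. On $\partial B$, we have $\partial_n\psi=0$ and $\psi=-(1-t)\ln(t+\eps^2)$. Moreover,
\[
-\int_{\partial B}\partial_nc_r=-\int_B\partial_tz=\int_B\frac{e^{-r^2/(4(t+\eps^2))}}{t+\eps^2}+O(\eps^2),
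\]
where the exponential lies in $[e^{-1/4},1]$. The left-hand side of~\eqref{eq:lower} is therefore comparable to $\eps^2\ell^2$, and $\|c_s-c\|_{\Omega_s}\gtrsim\eps^2\ell^{3/2}$. Dividing the data by $\ell^{1/2}$ gives a family with $\|c_s^0\|_{H^1(\Omega)}+\|f_s\|_{1,\Omega}\lesssim1$ whose error is at least a constant times $\eps^2\ell$.
\end{example}

\begin{example}[The rates $\eps^2$ and $\eps$ in the vessel]
Let $\bm u_v=\omega\bm e_1$ with $0<\omega\le1$, and let $c_v^0=1$, $c_s^0=\chi$ and $f_s=-\Delta\chi$. Then $(\cc,c)=(1,\chi)$. The function $\phi=(1-t)y_1(3-r^2/\eps^2)$ has zero mean and zero normal derivative on $\partial\Omega_v$. Testing the vessel equation with $\phi$ gives, for $e=c_v-1$,
\[
\int_0^1\big((\nabla e,\nabla\phi)_{\Omega_v}-(e,\partial_t\phi+\omega\partial_{y_1}\phi)_{\Omega_v}\big)=\pi\omega\eps^2-\int_0^1(c_v-c_s,\phi)_\Gamma=\pi\omega\eps^2+O(\eps^{5/2}),
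\]
where we used Lemma~\ref{lem:bounds}. The left-hand side is $O(\eps\|e\|_{1,\Omega_v})$. After integration by parts it is also $O(\|e\|_{\Omega_v})$, since $\|\Delta\phi\|_{\Omega_v}\lesssim1$. For fixed $\omega$ and small $\eps$, we conclude that $\|c_v-\cc\|_{\Omega_v}\gtrsim\omega\eps^2$ and $\|c_v-\cc\|_{1,\Omega_v}\gtrsim\omega\eps$.
\end{example}

\begin{example}[The rate $\eps^{5/2}$ without transverse flow]
Let $c_v^0=1$ and $c_s^0=f_s=0$. By Lemma~\ref{lem:bounds} and~\eqref{eq:poincare}, $\|c_v\|_\Gamma\lesssim\eps$ and $\|c_v\|_{\Omega_v}\lesssim\eps^{3/2}$. Let $\vartheta(t)=(1-t/(k\eps))_+$. Testing the vessel equation with $\vartheta$ gives
\[
\int_0^1\vartheta\int_\Gamma(c_v-c_s)=\pi\eps^2-\frac1{k\eps}\int_0^{k\eps}\!\!\int_{\Omega_v}c_v=\big(\pi+O(k^{-1/2})\big)\eps^2\ge\eps^2
\]
for a sufficiently large fixed $k$. Now test with $\phi=\vartheta(t)\big(2r^2/\eps^2-r^4/\eps^4-2/3\big)$. This function has zero normal derivative and equals $\vartheta/3$ on $\Gamma$. Both $\phi$ and $\Delta\phi$ have zero cross-section mean. Hence
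\[
\int_0^1(c_v-\cc,\partial_t\phi+\Delta\phi)_{\Omega_v}=\frac13\int_0^1\vartheta\int_\Gamma(c_v-c_s)\ge\frac{\eps^2}3.
\]
Since $\|\partial_t\phi+\Delta\phi\|_{\Omega_v}\lesssim\eps^{-1/2}$, we obtain $\|c_v-\cc\|_{\Omega_v}\gtrsim\eps^{5/2}$.
\end{example}

\begin{example}[The factor $\kappa$]
Let $\xi=\gamma\eps^{-1}1_{\{t<\eps^2\}}$ with a small fixed $\gamma>0$, so that $\kappa\simeq\gamma^{1/2}/\eps$. Let $\varphi$ be a radial Neumann eigenfunction of the unit disc, with eigenvalue $\mu>0$ and $\varphi(1)=1$. Take $c_v^0=\varphi(r/\eps)$ and $c_s^0=f_s=0$. Then $N\simeq1$ and the reduced solution vanishes.

With $z=e^{-\mu t/\eps^2}c_v^0$, the pair $(c_v-z,c_s)$ solves the full model with zero initial value and right-hand side $-(\xi z,[\phi])_\Gamma$. By~\eqref{eq:energy}, its $X$ norm is $O(\gamma^{1/2}\eps)$. By~\eqref{eq:poincare}, its traces in $L^2(0,\eps^2;L^2(\Gamma))$ are $O(\gamma^{1/2}\eps^{3/2})$. For $t>\eps^2$, conservation of mass therefore gives
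\[
-\int_{\Omega_v}c_v(t)=\int_0^{\eps^2}\!\!\int_\Gamma\xi(c_v-c_s)=\Big(\frac{2\pi(1-e^{-\mu})}{\mu}+O(\gamma^{1/2})\Big)\gamma\eps^2.
\]
Once $\gamma$ is fixed, $\|c_v-\cc\|_{\Omega_v}\gtrsim\eps\simeq\kappa\eps^2$. Thus $\kappa$ cannot be replaced by a smaller power of $\kappa$ in~\eqref{eq:vessel}.
\end{example}

\section{Conclusions and outlook}

For a permeability of order one and regular data, the $L^2$ modelling error has exact order $\eps^2$ in the vessel and $\eps^2|\ln\eps|^{1/2}$ in the surroundings. For axial flow in isotropic surroundings, the exact order in the vessel is $\eps^{5/2}$. The estimates also identify the sources of error. In the surroundings, the leading error is the one caused by an impermeable vessel. In the vessel, transverse flow contributes at order $\eps^2$, and an initial jump across the wall contributes at order $\eps^{5/2}$.

Some cases remain open. For a bounded permeability that vanishes on part of the wall, Proposition~\ref{prop:vessel} gives only the order $\eps^{3/2}$ when $\eps_s\lesssim\eps$. We recover $\eps^2$ under the hypotheses of Proposition~\ref{prop:axial} with $\omega_0\lesssim\eps^{1/2}$, but we do not know whether these hypotheses are needed. We also do not claim that the dependence on $\eps_s$ is optimal, or that the logarithm in the vessel estimate for $H^1$ initial states is necessary. Branching networks would require an analysis of the junctions, which we have not attempted.

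\appendix
\section{Estimates by symmetry}

We prove the two lemmas used in Proposition~\ref{prop:axial}, under its hypotheses. Let $\sigma(s,y)=(s,-y)$. Fix a $\sigma$-invariant cutoff $\chi\in C_c^1(\cU)$ that equals one near $\overline\Lambda$. The symmetrization $\cT$ and its $L^2$ adjoint are
\[
\cT\phi=\frac\chi2(\phi+\phi\circ\sigma),\qquad\cT^*e=\frac\chi2\Big(e+\frac{J\circ\sigma}J\,e\circ\sigma\Big).
\]
They act on functions on $\Omega_v(t)$ or $\Omega_s(t)$, commute with $\partial_t$, and are bounded in $L^2$ and $H^1$. Since $J=1+O(r)$, we have $|\overline{\cT^*e}-\bar e|\lesssim\eps\,\overline{|e|}$. Put $\varrho=\operatorname{dist}(\cdot,Q)$.

\begin{lemma}[Symmetrized equation]\label{lem:sym}
Let $e$ solve the no-flux problem on $O\in\{\Omega_v,\Omega_s\}$ with right-hand side $\cF$. Then $\cT^*e$ solves it with initial value $\cT^*e(0)$ and right-hand side $\avg{\cF,\cT\phi}+\avg{\mathcal K,\phi}$, where
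\[
|\avg{\mathcal K,\phi}|\lesssim\big(\|e\|_{L^2(O)}+\|(\varrho+\eps)\nabla e\|_{L^2(O)}\big)\|\phi\|_{H^1(O)}.
\]
\end{lemma}

\begin{proof}
Let $a'$ be $a_v$ or $a_{\Omega_s}$, and let $D$ be its scalar diffusion coefficient. Testing the equation for $e$ with $\cT\phi$ shows that $\avg{\mathcal K,\phi}=a'(\cT^*e,\phi)-a'(e,\cT\phi)$.

All terms in which $e$ is not differentiated satisfy the bound. So do the terms containing $\nabla\chi$, since $\varrho\gtrsim1$ on their support. The remaining terms come from
\[
\iint\chi D\big(J^{-1}\partial_se\,\partial_s\phi+J\,\nabla_ye\cdot\nabla_y\phi\big)\dd y\dd s,
\]
with the reflection acting on $e$ in one term and on $\phi$ in the other. After the substitution $y\mapsto-y$ in one of them, their coefficients differ by $O(r)$. Since $r\lesssim\varrho+\eps$, the bound follows.
\end{proof}

\begin{lemma}[Perimeter average of $e_0$]\label{lem:mean}
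We have $\|\overline{e_0}\|_\Lambda\lesssim\eps^{3/2}N'$.
\end{lemma}

\begin{proof}
Normalize $N'=1$. By Lemma~\ref{lem:bounds}, $\|e_0\|_{\Omega_s}\lesssim\eps^2\ell^{1/2}$ and $\|\overline{\cT^*e_0}-\overline{e_0}\|_\Lambda\lesssim\eps^2$. Test the equation for $e_0$ with $\varrho^2e_0$. The right-hand side~\eqref{eq:e0} does not contribute, and we obtain $\|\varrho\nabla e_0\|_{\Omega_s}\lesssim\|e_0\|_{\Omega_s}$. Hence the term $\mathcal K$ of Lemma~\ref{lem:sym} has norm $O(\eps^2\ell^{1/2})$ in $L^2(0,T;H^1(\Omega_s)')$. We split the other term, $((\bm j+c_r\bm w)\cdot\bm n,\cT\phi)_{\partial B}$, into the contributions of the wall and of the two end caps.

\emph{The wall.} By~\eqref{eq:W26} and Assumption~\ref{ass:mat}, the function $\beta_0(t)=\|\bm j\|_{W^{1,6}(\cU)}+\|c_r\|_{L^\infty(\cU)}$ is bounded in $L^2(0,T)$. On $\Gamma$, we have $|\bm w|\lesssim\eps$ and $\bm n\dd S=(\bm e_r+O(\eps))R_2\dd\theta\dd s$, where $\bm e_r$ is the radial unit vector. Let $\bm j^*(s)$ be the mean of $\bm j$ over $\{r<3\eps\}$. The function $(\bm j^*\cdot\bm e_r)\cT\phi$ is odd in $y$, so its integral in $\theta$ vanishes. By~\eqref{eq:poincare} and H\"older's inequality,
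\[
\|\bm j-\bm j^*\|_{L^2(\Gamma)}\lesssim\eps^{1/2}\|\nabla\bm j\|_{L^2(Q)}\lesssim\eps^{7/6}\beta_0.
\]
By~\eqref{eq:log} and Lemma~\ref{lem:ext}, the wall term is therefore $O(\eps^{5/3}\ell^{1/2})\beta_0\|\phi\|_{H^1(\Omega_s)}$. Let $z_1$ solve the no-flux problem with zero initial value, driven by this term and $\mathcal K$. Then~\eqref{eq:energy} and~\eqref{eq:log} give
\[
\|\overline{z_1}\|_\Lambda\lesssim\eps^{5/3}\ell\lesssim\eps^{3/2}.
\]

\emph{The caps.} The cap $\Gamma_0=\{s=0,\ r<R_2\}$ contributes $(\gamma_0,\phi)_{\Gamma_0}$ for some function $\gamma_0$ with $|\gamma_0|\lesssim\beta_0$. Let $z_2$ be the corresponding solution with zero initial value. Let $g(t)$ be constant on $\mathcal C\cap\{s<\eps\}$ and zero elsewhere, with $\int_\Omega g=\int_{\Gamma_0}\gamma_0$. Then $\|g\|_\Omega\lesssim\eps^{1/2}$. The scaled trace and Poincar\'e inequalities on $\{0<s<\eps,\ r<3\eps\}$ give
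\[
|(\gamma_0,\phi)_{\Gamma_0}-(g,\cE\phi)_\Omega|\lesssim\eps^{3/2}\beta_0\|\nabla\cE\phi\|_{L^2(Q)}.
\]
Lemma~\ref{lem:comp} with zero permeability and Lemma~\ref{lem:tube}(b) now yield $\tn{z_2-Sg}\lesssim\eps^{3/2}$. By~\eqref{eq:poincare} and Lemma~\ref{lem:tube}(b) and (c),
\[
\|\overline{Sg}\|_\Lambda\lesssim\eps^{-1}\|Sg\|_Q+\|\nabla Sg\|_Q\lesssim\eps\|g\|_\Omega\lesssim\eps^{3/2}.
\]
Thus $\|\overline{z_2}\|_\Lambda\lesssim\eps^{3/2}$. The same bound holds for the solution $z_3$ driven by the cap at $s=L$. Since $\cT^*e_0=z_1+z_2+z_3$, the lemma follows.
\end{proof}

\end{document}
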